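\documentclass[aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title{Stable kink-antikink vector solitons of the coupled higher-order nonlinear Schr\"odinger equations in fibers with arbitrary dispersion and gain profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that kink-antikink vector solitons of the coupled higher-order nonlinear Schr\"odinger equations with distributed coefficients exist and are nonlinearly stable for every ratio $g>1$ of cross- to self-phase modulation. These waves had been obtained for $g=3$, under three constraints on the fiber and without a stability analysis. Two constraints are shown to be necessary and sufficient, so that second-order dispersion, third-order dispersion and gain may be prescribed independently. The constraints need not hold exactly. Up to a time shift and two phases, the deviation from the soliton is bounded by a constant times the input error plus the accumulated violation of the constraints, and the constant depends on $g$ alone. The bright-W-shaped pair at $g=3$ exists under two analogous constraints. However, it does not persist for nearby $g$, and it is unstable beyond an explicit threshold.
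\end{abstract}

\maketitle

\section{Introduction}

An optical soliton can carry information only if it survives errors in the input pulse and in the fiber. For femtosecond pulses this must hold in the presence of third-order dispersion and self-steepening \cite{Agrawal}. Two interacting fields then obey the coupled higher-order nonlinear Schr\"odinger (HNLS) equations
\begin{equation}
i\psi_{jZ}-\frac{\beta_2}{2}\psi_{jTT}-\frac{i\beta_3}{6}\psi_{jTTT}+\alpha\gamma N_j(\psi)+i\alpha\sigma[N_j(\psi)]_T=0,\qquad j=1,2,
\label{hnls}
\end{equation}
\begin{equation}
N_1(\psi)=(|\psi_1|^2+g|\psi_2|^2)\psi_1,\qquad N_2(\psi)=(g|\psi_1|^2+|\psi_2|^2)\psi_2 .
\end{equation}
Here $\beta_2$ and $\beta_3$ are the dispersion coefficients, $\alpha\gamma$ and $\alpha\sigma$ measure the Kerr effect and self-steepening, and $\alpha\ne0$. The ratio $g$ of cross- to self-phase modulation equals $2$ for circular polarizations in an isotropic fiber.

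Radhakrishnan and Lakshmanan solved Eq.~(\ref{hnls}) for bright and dark solitons at $g=1$ \cite{Radha}. Triki and Kruglov \cite{TK} recently obtained bright-W-shaped and kink-antikink pairs at $g=3$; similar shapes occur in a cubic-quintic model \cite{TBMB}. They transferred these pairs to inhomogeneous fibers that satisfy three constraints, which they describe as necessary and sufficient. They did not study stability.

Without the higher-order terms, the kink-antikink pair is the polarization domain wall \cite{HS,Malomed}, which has been observed in fibers \cite{Gilles}. For the constant-coefficient second-order system, Alama \emph{et al.} proved its existence and orbital stability for all $g>1$ \cite{ABCP}. Contreras, Pelinovsky and Plum strengthened the stability theorem \cite{CPP}, and uniqueness was settled in Refs.~\cite{AS,FSS}. For the scalar HNLS equation, conservation laws and the Cauchy problem with decaying data are treated in Refs.~\cite{Laurey,CL}. We know of no stability theorem for domain walls with third-order dispersion and self-steepening.

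This paper provides one, for inhomogeneous fibers and all $g>1$. The key observation is that, in a suitable frame, the equations combine a Schr\"odinger flow and a modified Korteweg--de Vries (mKdV) flow which conserve the same energy. Their weights can therefore vary arbitrarily along the fiber. A fiber that violates the constraints changes this energy at a rate that we can bound.

Section II describes the soliton profiles and their dependence on $g$. Section III transforms the inhomogeneous equations, and Sec.~IV determines which fibers carry the exact solitons. The main result, Theorem 2, is stated and proved in Sec.~V. Section VI concludes.

\section{Soliton pairs for general cross-phase modulation}

We identify $\mathbb C^2$ with $\mathbb R^4$, with scalar product $u\cdot v=\mathrm{Re}\sum_j\bar u_jv_j$, and define
\begin{equation}
W(w)=\tfrac14(|w_1|^2+|w_2|^2-1)^2+\tfrac12(g-1)|w_1|^2|w_2|^2,\qquad F(w)=\nabla W=N(w)-w .
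\end{equation}
Thus $F_j=n_jw_j$, where $n_1=|w_1|^2+g|w_2|^2-1$ and $n_2=g|w_1|^2+|w_2|^2-1$. Primes denote derivatives in $x$, integrals without limits are over $\mathbb R$, and $\|\cdot\|$ is the $L^2$ norm.

Let $\sigma\beta_3\neq0$ and $\nu=\mathrm{sgn}(\alpha\sigma\beta_3)$. We set $\psi_j=\rho U_j(x)e^{i(\kappa Z-\delta T)}$, with $U_j$ real and $x=k(T-qZ)$, and choose
\begin{equation}
\delta=\frac{\gamma}{2\sigma}-\frac{3\beta_2}{2\beta_3},\qquad k^2=\frac{6\nu\alpha\sigma\rho^2}{\beta_3}.
\label{const}
\end{equation}
For suitable $q$ and $\kappa$, given in Sec.~IV, the real and imaginary parts of Eq.~(\ref{hnls}) both follow from
\begin{equation}
U''=\nu F(U).
\label{prof}
\end{equation}

\medskip\noindent\textbf{Type 1: bright-W-shaped pair ($\nu=-1$).}
For $g=3$ the solution found in Ref.~\cite{TK} is
\begin{equation}
U_{1,2}=\tfrac12\left(1\pm\sqrt2\sech x\right).
\label{bw}
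\end{equation}
It is isolated in $g$, as is typical of embedded solitons \cite{YMK}. Precisely, \emph{there is $\eta>0$ such that, for $0<|g-3|<\eta$, no real solution of Eq.~(\ref{prof}) with $\nu=-1$ tends to $(1+g)^{-1/2}(1,1)$ at both ends and stays uniformly within $\eta$ of the pair (\ref{bw}).}

Suppose that such solutions converge uniformly to (\ref{bw}) along a sequence $g\to3$, $g\ne3$. Put $\mu=(3-g)/(1+g)$, $1+u=\frac12\sqrt{1+g}\,(U_1+U_2)$ and $v=\frac12\sqrt{1+g}\,(U_1-U_2)$. Then $u\to0$, $v\to\sqrt2\sech x$, and
\begin{equation}
u''+2u+3u^2+u^3=-\mu(1+u)v^2,\qquad v''=[1-v^2-\mu(1+u)^2]v .
\label{uv}
\end{equation}
The bracket exceeds $1/4$ outside a fixed interval, so the maximum principle gives $|v|\le Ce^{-|x|/2}$. The function $Q=\frac12u'^2+u^2+u^3+\frac14u^4$ vanishes at both ends and obeys $|Q'|\le C|\mu|v^2\sqrt Q$. Integration from the nearer end gives $|u|+|u'|\le C|\mu|e^{-|x|}$.

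Now multiply the first equation in (\ref{uv}) by $\cos\sqrt2x$, integrate, and divide by $\mu$. In the limit we obtain $\int\sech^2x\cos(\sqrt2x)\,dx=0$. This is a contradiction, since the integral equals $\sqrt2\pi/\sinh(\pi/\sqrt2)$.

\medskip\noindent\textbf{Type 2: kink-antikink pair ($\nu=1$).}
Here we seek positive solutions with $U(-\infty)=(0,1)$ and $U(+\infty)=(1,0)$. None exists for $g\le1$. For $g<1$ we have $n_1\to g-1<0$ at $-\infty$, so $U_1$ would oscillate. For $g=1$ the Wronskian of $U_1$ and $U_2$ vanishes, so their ratio would be constant.

For $g>1$, Eq.~(\ref{prof}) is the domain-wall equation. Define
\begin{equation}
E_m(w)=\int\left[\tfrac12|w'|^2+mW(w)\right]dx,\qquad m>0 .
\end{equation}
We use the following published facts \cite{ABCP,AS,FSS}, which are collected in Secs.~1 and 2 of Ref.~\cite{CPP}.
\begin{itemize}
\item[(K1)] A nonnegative solution $U$ with these limits exists and is unique up to translation. Once centered, it satisfies $U_1(x)=U_2(-x)>0$, $U_1'>0$ and $U_1^2+U_2^2\le1$.
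\item[(K2)] The ratio $U_1/e^{\sqrt{g-1}\,x}$ lies between positive constants for $x\le0$, and $1-U_1$ decays exponentially at $+\infty$.
\item[(K3)] $U$ minimizes $E_1$ among all $w\in H^1_{\rm loc}$ whose moduli $(|w_1|,|w_2|)$ have the limits of $U$. We write $E_*=E_1(U)$.
\item[(K4)] For real $y\in H^1$ with $\int y\cdot U'\,dx=0$, one has $\int(|y'|^2+D^2W(U)[y,y])\,dx\ge C^{-1}\|y\|_{H^1}^2$.
\end{itemize}
At $g=3$ this profile is $U_{1,2}=\frac12[1\pm\tanh(x/\sqrt2)]$, the one used in Ref.~\cite{TK}. We shall also need
\begin{equation}
|n_j(U)|\le g(1-U_j^2),\qquad (U_j'/U_j)^2\le C(1-U_j^2).
\label{wts}
\end{equation}
The first bound follows from (K1). For the second, with $j=1$, use $U_1'=\int_{-\infty}^xn_1U_1$ and (K2) when $x\le0$, and the first integral $\frac12|U'|^2=W(U)$ when $x\ge0$.

\section{Transformation of the generalized coupled HNLS equations}

In an inhomogeneous fiber the equations are
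\begin{equation}
i\Psi_{jz}-\frac{D_2}{2}\Psi_{jtt}-\frac{iD_3}{6}\Psi_{jttt}+\alpha R_1N_j(\Psi)+i\alpha R_2[N_j(\Psi)]_t=i\Gamma\Psi_j .
\label{gen}
\end{equation}
The coefficients $D_2,D_3,R_1,R_2,\Gamma$ are real, piecewise $C^1$ functions of $z\ge0$. They may jump, vanish or change sign.

We do not try to reach constant coefficients. For constants $\rho_0,k>0$ and $\delta\in\mathbb R$, we write
\begin{equation}
\Psi_j=\rho(z)\,w_j(z,x)\,e^{i[\phi(z)-\delta t]},\qquad x=k[t-\tau(z)],\qquad \rho=\rho_0\exp\int_0^z\Gamma\,dz .
\label{tr}
\end{equation}
We also introduce
\begin{equation}
a=\frac{k^3D_3}{6},\qquad b=-\frac{k^2}{2}(D_2+\delta D_3),\qquad r=\alpha k\rho^2R_2,\qquad c=-\alpha\rho^2(R_1+\delta R_2),
\label{abrc}
\end{equation}
together with $q_0=D_2\delta+\frac12D_3\delta^2$ and $\kappa_0=\frac12D_2\delta^2+\frac16D_3\delta^3$. Replacing $\partial_t$ by $k\partial_x-i\delta$ in Eq.~(\ref{gen}) gives
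\[
w_z=(a\partial_x+ib)w''-(r\partial_x+ic)N(w)+k(\tau_z-q_0)w'+i(\kappa_0-\phi_z)w .
\]
With the choice
\begin{equation}
\tau_z=q_0+r/k,\qquad \phi_z=\kappa_0-c,
\label{tauphi}
\end{equation}
every fiber is brought to the form
\begin{equation}
w_z=(a\partial_x+ib)w''-(r\partial_x+ic)F(w).
\label{nf}
\end{equation}

Suppose next that $r=m(z)a$, where $m>0$ and $\ln m$ is piecewise $C^1$. If $\alpha R_2D_3$ is positive and locally bounded away from zero, this merely defines $m=6\alpha\rho^2R_2/(k^2D_3)$. Equation (\ref{nf}) becomes
\begin{equation}
w_z=-(a\partial_x+ib)G-i(c-mb)F(w),\qquad G=-w''+mF(w).
\label{ham}
\end{equation}
Here $G$ is the gradient of $E_m$, and $a\partial_x+ib$ is skew-adjoint whatever the values of $a(z)$ and $b(z)$. Section V rests on this structure.

\section{Vector solitons of the generalized coupled HNLS equations}

Let $U$ be a profile of Type 1 or Type 2. Consider self-similar fields
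\begin{equation}
\Psi_j=\rho(z)\,U_j\big(k(z)[t-\tau(z)]\big)\,e^{i[\phi_j(z)-\delta(z)t]},\qquad\rho,k>0,
\label{ans}
\end{equation}
with continuous, piecewise $C^1$ parameters. This class contains all the solutions of Ref.~\cite{TK}.

\medskip\noindent\textbf{Theorem 1.} \emph{The field (\ref{ans}) solves Eq.~(\ref{gen}) if and only if $k$ and $\delta$ are constant, $\rho_z=\Gamma\rho$, the fiber satisfies}
\begin{equation}
R_2=\frac{\nu k^2D_3}{6\alpha\rho^2},\qquad R_1=\frac{\nu k^2(3D_2+2\delta D_3)}{6\alpha\rho^2},
\label{con}
\end{equation}
\emph{and the trajectory and phases obey}
\begin{equation}
\tau_z=q_0+\tfrac16\nu k^2D_3,\qquad \phi_{jz}=\kappa_0+\tfrac12\nu k^2(D_2+\delta D_3).
\label{traj}
\end{equation}

\noindent\emph{Proof.} Insert (\ref{ans}) into Eq.~(\ref{gen}) and use Eq.~(\ref{prof}). With the notation (\ref{abrc}), the real and imaginary parts are
\begin{align}
(\rho_z/\rho-\Gamma)U_j+(k_z/k)\,xU_j'&=(\nu a-r)F_j(U)'+(k\tau_z-kq_0-r)U_j',\label{re}\\
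(\phi_{jz}-\delta_zt-\kappa_0+c)U_j&=(\nu b-c)F_j(U).\label{im}
\end{align}
Conditions (\ref{con}) say that $r=\nu a$ and $c=\nu b$, and (\ref{traj}) is then (\ref{tauphi}). This proves sufficiency.

For necessity, take $j=1$ and let $x\to+\infty$. Since $U_1$ tends exponentially to a positive constant, we get $\rho_z=\Gamma\rho$ and $\delta_z=0$. The ratio $F_1/U_1=n_1(U)$ is not constant, so Eq.~(\ref{im}) forces $c=\nu b$.

The ratio $F_1'/U_1'$ is nonconstant, and it is bounded as $x\to-\infty$. For Type 1 it equals $6\sech^2x-1$. For Type 2 it equals $n_1+n_1'U_1/U_1'$, and $U_1'=\int_{-\infty}^xn_1U_1\ge C^{-1}U_1$ near $-\infty$ by (K2). If it were constant, integration from $-\infty$ would make $n_1$ constant. Equation (\ref{re}) therefore forces $k_z=0$ and $r=\nu a$. What remains of Eqs.~(\ref{re}) and (\ref{im}) is (\ref{traj}). $\square$

\medskip
For constant coefficients, (\ref{con}) is equivalent to (\ref{const}), and (\ref{traj}) gives $q=\tau_z$ and $\kappa=\phi_{jz}$.

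In general the three functions $D_2$, $D_3$ and $\Gamma$ are free. Reference \cite{TK} also imposes $D_2\propto D_3$. That condition belongs to the reduction to constant coefficients, and the solitons do not need it. For example, take $\Gamma=0$, a constant $D_3\ne0$, and $D_2=\bar D+\hat D\cos\Omega z$. Both pairs exist under (\ref{con}), and their position oscillates with amplitude $|\delta\hat D/\Omega|$.

\section{The stability of kink-antikink and bright-W-shaped solitons}

\subsection{Main result}

In Secs.~V\,A--V\,E, $g>1$ and $U$ is the kink-antikink profile. A shift $s$ and phases $\theta_1,\theta_2$ map solitons to solitons. Accordingly, for $w\in U+H^1$ we set
\[
v_j(x)=e^{-i\theta_j}w_j(x+s)-U_j(x),\qquad y_j(x)=|w_j(x+s)|-U_j(x),
\]
\begin{equation}
\Delta_{s,\theta}(w)^2=\sum_j\int\left[|v_j'|^2+(1-U_j^2)|v_j|^2+y_j^2\right]dx,\qquad\Delta(w)=\inf_{s,\theta}\Delta_{s,\theta}(w).
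\end{equation}
The weight $1-U_j^2$ is taken from Ref.~\cite{CPP}. Note that $\Delta(w)\le\sqrt2\,\|w-U\|_{H^1}$.

Assume $r=ma$ as in Sec.~III, with $k$ chosen so that $m(0)=1$. The accumulated violation of the constraints is
\begin{equation}
\mathcal M(L)=\mathop{\rm Var}_{[0,L]}\,\ln m+\int_0^L|c-mb|\,dz ,
\end{equation}
where Var is the total variation, jumps included. Under (\ref{con}) with $\nu=1$ we have $m\equiv1$ and $\mathcal M\equiv0$.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $g>1$ and $w(0)\in U+H^2$.}

\emph{(a) If $c=mb$, then Eq.~(\ref{nf}) has a unique solution with $w-U\in L^\infty_{\rm loc}(H^2)\cap C(H^1)$ for all $z\ge0$. No smallness is required.}

\emph{(b) There are $\eta_0,C>0$, depending only on $g$, with the following property. For any $L>0$, if}
\[
\eta:=\Delta(w(0))+\mathcal M(L)\le\eta_0,
\]
\emph{then a unique solution in the same class exists on $[0,L]$. Moreover, there are $s(z)$ and $\theta_j(z)$ such that, for $0\le z\le L$,}
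\begin{equation}
\Delta_{s(z),\theta(z)}(w(z))+\sum_j\sup_x\big||w_j(z,x)|-U_j(x-s(z))\big|\le C\eta,
\label{main}
\end{equation}
\begin{equation}
|s(z)-s(0)|+\sum_j|e^{i\theta_j(z)}-e^{i\theta_j(0)}|\le C\eta\Big[1+\int_0^z(|a|+|b|)\,dz\Big].
\label{jit}
\end{equation}

In particular, every kink-antikink soliton of Theorem 1 is orbitally stable over infinite distance. This includes all the kink-antikink examples of Ref.~\cite{TK}, and every homogeneous fiber with $\alpha\sigma\beta_3>0$ and $g>1$. When $\mathcal M(\infty)$ is small but nonzero, the soliton still persists for all $z$. The special case of constant coefficients with $D_3=R_2=0$ is the problem of Refs.~\cite{ABCP,CPP}, here with $H^2$ inputs.

\subsection{Energy balance}

Rescaling $x$ in (K3) gives $E_m(w)\ge\sqrt m\,E_*$ for all $m>0$. Hence we may define
\begin{equation}
Y_m(w)=\frac{E_m(w)}{\sqrt m\,E_*}\ge1,\qquad\Theta_m(w)=\arcosh Y_m(w).
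\end{equation}
The energy bounds the amplitude. Indeed, $\frac12|w'|^2+mW\ge\sqrt{m/2}\,|w'|\,\big||w|^2-1\big|$, and $|w|\to1$ at both ends. For $A=\|w\|_\infty\ge1$ this gives
\begin{equation}
\tfrac{\sqrt2}{3}(A-1)^2(A+2)\le E_*Y_m(w).
\label{sup}
\end{equation}

We first vary $m$ at fixed $w$. Let $K=\frac12\|w'\|^2$ and $P=\int W(w)\,dx$. Since $K+mP\ge\sqrt mE_*$ for every $m$, we have $4KP\ge E_*^2$. Therefore
\[
(2m\,\partial_mY_m)^2=Y_m^2-4KP/E_*^2\le Y_m^2-1,
\]
and so
\begin{equation}
|\Theta_m(w)-\Theta_{\tilde m}(w)|\le\tfrac12|\ln(m/\tilde m)| .
\label{lip}
\end{equation}

Next let $w$ solve Eq.~(\ref{ham}) with $w-U\in H^\infty=\bigcap_nH^n$. The skew-adjoint term does not change $E_m$, and $F\cdot iF=0$. Thus
\begin{equation}
\int G\cdot w_z\,dx=(c-mb)\int w''\cdot iF\,dx=-(c-mb)\sum_j\int n_j'\,\mathrm{Im}(\bar w_jw_j')\,dx .
\label{rate}
\end{equation}
Put $p=(|w_1|,|w_2|)$. We have $|n_j'|\le2g|w||w'|$ and $\sum_j|\mathrm{Im}(\bar w_jw_j')|\le|w|(|w'|^2-|p'|^2)^{1/2}$ almost everywhere. Also $\|w'\|^2\le2E_m(w)$, and
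\[
\tfrac12\int(|w'|^2-|p'|^2)\,dx=E_m(w)-E_m(p)\le\sqrt mE_*(Y_m-1).
\]
By the Cauchy--Schwarz inequality, (\ref{rate}) is at most $4g|c-mb|\,\|w\|_\infty^2\sqrt mE_*(Y_m^2-1)^{1/2}$ in modulus.

Combining the two contributions, and using (\ref{lip}) at the jumps of $m$, we arrive at
\begin{equation}
\Theta_{m(z)}(w(z))\le\Theta_1(w(0))+\tfrac12\mathop{\rm Var}_{[0,z]}\,\ln m+4g\int_0^z|c-mb|\,\|w\|_\infty^2\,dz .
\label{bal}
\end{equation}
To justify the integration where $Y_m=1$, apply the argument to $\arcosh(Y_m+\epsilon)$ and let $\epsilon\downarrow0$. The sizes of $a$ and $b$ do not enter (\ref{bal}). When $\mathcal M\equiv0$, Eq.~(\ref{rate}) shows that $E_1$ is conserved.

\subsection{Energy and distance from the soliton}

The following estimate is a two-sided variant of the coercivity bound of Ref.~\cite{CPP}. Its constants depend only on $g$.

\medskip\noindent\textbf{Lemma.} \emph{Let $w\in U+H^1$ and $H=E_1(w)-E_*$. If $\Delta(w)<1$, then $H\le C\Delta(w)^2$. If $H$ is small enough, there are $s,\theta$ with $\Delta_{s,\theta}(w)^2+\|y\|_{H^1}^2\le CH$.}

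\medskip\noindent\emph{Proof.} Suppose $\Delta_{s,\theta}(w)\le1$. Then $y$ and $y'$ are bounded in $L^2$, so $\|y\|_\infty\le C$. We use $W(w(\cdot+s))=W(U+y)$, $U_j''=n_j(U)U_j$, and the identity $2U_j(y_j-\mathrm{Re}\,v_j)=|v_j|^2-y_j^2$. Expanding the energy gives
\[
H=\tfrac12\|v'\|^2+\tfrac12\sum_j\int n_j(U)(|v_j|^2-y_j^2)\,dx+O(\|y\|^2).
\]
The first claim now follows from (\ref{wts}). The second is proved in three steps.

\emph{Step 1: compactness.} Let $p^n\in U+H^1$ be nonnegative pairs with $E_1(p^n)\to E_*$, translated so that $p_1^n(0)=p^n_2(0)$. We claim that $p^n-U\to0$ in $H^1$.

A subsequence converges locally uniformly, and weakly in $H^1_{\rm loc}$, to some $p\ge0$ with $E_1(p)\le E_*$. At each end $p$ tends to $(1,0)$ or $(0,1)$. Extending either half of $p$ by $(p_1,p_2)(-x)=(p_2,p_1)(x)$ produces a connection between these two points. By (K3), each half has energy at least $E_*/2$, so $E_1(p)=E_*$.

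No energy is lost in the limit. Hence the energy of $p^n$ on $|x|>R$ is arbitrarily small for large $R$ and $n$. Since $\frac12|p'|^2+W\ge|p'|\sqrt{2W}$, a tail of small energy stays close to its limiting point. Near that point $W$ is comparable to the squared distance from it. It follows that $p$ has the limits of $U$, so it is a minimizer, and $p=U$ by (K1). It also follows that the tails of $p^n-U$ are small in $H^1$. On $[-R,R]$, convergence of the energies makes the weak convergence strong. This proves the claim.

\emph{Step 2: amplitudes.} Let $p=(|w_1|,|w_2|)$, so that $E_1(p)-E_*\le H$. Choose $s$ to minimize $\|p(\cdot+s)-U\|$. Then $y\perp U'$, and by Step 1 $\|y\|_{H^1}$ is small when $H$ is small. Taylor expansion and (K4) give
\[
H\ge C^{-1}\|y\|_{H^1}^2-C\|y\|_{H^1}^3 .
\]
Hence $\|y\|_{H^1}^2\le CH$.

\emph{Step 3: phases.} Let $\theta_j=\arg w_j(s)$ and write $U_j+v_j=U_jf_j$, a factorization in the manner of Ref.~\cite{LM}. Step 2 gives $f_j(0)=1+O(\sqrt H)$. We have
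\[
|(U_jf_j)'|^2=U_j^2|f_j'|^2+(U_jU_j'|f_j|^2)'-n_j(U)U_j^2|f_j|^2,
\]
and the total derivative integrates to zero by (\ref{wts}). Since $W$ is quadratic in the intensities,
\[
H=\tfrac12\sum_j\|U_jf_j'\|^2+\tfrac14\int(h_1^2+h_2^2+2gh_1h_2)\,dx,\qquad h_j=y_j(2U_j+y_j).
\]
By Step 2, $\|U_jf_j'\|^2\le CH$.

For $x\le0$ we use (K2) and Hardy's inequality with $\lambda=\sqrt{g-1}$:
\[
\int_{-\infty}^0e^{2\lambda x}|f_1-f_1(0)|^2dx\le\lambda^{-2}\int_{-\infty}^0e^{2\lambda x}|f_1'|^2dx .
\]
For $x\ge0$ we have $|f_1-f_1(0)|^2\le Cx\|U_1f_1'\|^2$, and $1-U_1^2$ decays exponentially. Together these give $\int(1-U_1^2)|v_1|^2dx\le CH$. Finally, $v_1'=U_1f_1'+(U_1'/U_1)v_1$, so (\ref{wts}) gives $\|v_1'\|^2\le CH$. The second component is treated by reflection. $\square$

\subsection{Control of higher derivatives}

Because $D_3$ may vanish or change sign, we use energy estimates only. The matrix $DF=D^2W$ is symmetric. Equation (\ref{nf}) for $w-U$ is therefore a symmetric hyperbolic system plus the skew-adjoint operator $(a\partial_x+ib)\partial_x^2$. This operator commutes with derivatives and mollifiers, so it drops out of every $H^n$ estimate. For $w(0)-U\in H^\infty$, the standard energy method \cite{Taylor} gives a local solution in $H^\infty$. It continues as long as $\|w\|_\infty+\|w'\|_\infty$ stays bounded.

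We now show that a bound on $\|w\|_\infty+\|w'\|$ over a finite interval of $z$ implies a bound on $\|w''\|$. Write $W_n=D^nW(w)$, and consider
\begin{equation}
I=\tfrac12\|w''\|^2+\tfrac56\,m\int W_2[w',w']\,dx .
\end{equation}
This functional is modelled on the $H^2$ invariant of the mKdV equation. Related modified energies are used for scalar periodic equations in Ref.~\cite{BG}. The second term of $I$ is bounded by hypothesis.

In $w_z=a(w'''-mF')+ibw''-icF$, the only term of $dI/dz$ that cannot be estimated directly is a multiple of $X=\int W_3[w',w'',w'']\,dx$. The form $W_4$ is constant, so $\int W_4[w',w',w',w'']\,dx=0$. Integration by parts then yields
\[
\int w''\cdot F'''\,dx=3X-\tfrac12X=\tfrac52X,\qquad
\int\big(W_3[w''',w',w']+2W_2[w',w'''']\big)dx=-2X+5X=3X .
\]
These contribute $am(-\frac52+\frac56\cdot3)X=0$ to $dI/dz$.

The linear terms leave $\|w''\|$ unchanged. The term $2b\int W_2[w',iw''']\,dx$ is integrated by parts once. Then every remaining term is bounded by a constant times
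\[
\|w''\|^2+\|w''\|\,\|w'\|_{L^4}^2+\|w''\|\,\|w'\|+\|w'\|_{L^3}^3+\|w'\|^2 .
\]
Since $\|w'\|_\infty^2\le\|w'\|\,\|w''\|$, we obtain $|dI/dz|\le C(1+\|w''\|^2)$, where $C$ may depend on the fiber and the interval. Gronwall's inequality, applied between successive jumps of the coefficients, bounds $\|w''\|$. Thus the solution continues, with $w-U$ bounded in $H^2$.

For two such solutions, let $u=w-\tilde w$. Then $F(w)-F(\tilde w)=Bu$ with $B$ a symmetric matrix, and $\int u\cdot(Bu)'\,dx=\frac12\int u\cdot B'u\,dx$. Hence $d\|u\|^2/dz\le C\|u\|^2$, which proves uniqueness. It also shows that smooth approximations of an input in $U+H^2$ give solutions converging in $L^2$. By interpolation they converge in $H^1$, so energy bounds pass to the limit.

\subsection{Proof of Theorem 2}

If $c=mb$, then (\ref{bal}) bounds $\Theta_m$ on every finite interval. With (\ref{sup}), this bounds $\|w\|_\infty+\|w'\|$. Section V\,D then gives part (a).

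For part (b), the Lemma gives $\Theta_1(w(0))\le C\eta$. As long as $\Theta_m\le1$, Eq.~(\ref{sup}) bounds $\|w\|_\infty$ in terms of $g$, and (\ref{bal}) gives $\Theta_m\le C\eta$. If $\eta_0$ is small, the value $1$ is never reached, and by Sec.~V\,D the solution exists on $[0,L]$. Equation (\ref{lip}) now gives $\Theta_1(w(z))\le C\eta$, that is, $E_1(w(z))-E_*\le C\eta^2$. The Lemma yields (\ref{main}).

It remains to prove (\ref{jit}). We have
\[
e^{-i\theta_j}G_j(\cdot+s)=-v_j''+n_j(U)v_j+[n_j(U+y)-n_j(U)](U_j+v_j)+(m-1)F_j(U+v).
\]
Therefore $\|G\|_{H^{-1}}\le C\eta$, by (\ref{main}) and (\ref{wts}). Since also $\|F(w)\|\le C$, Eq.~(\ref{ham}) gives
\[
\|w(z_2)-w(z_1)\|_{H^{-2}}\le C\eta\quad\text{whenever}\quad\int_{z_1}^{z_2}(|a|+|b|)\,dz\le1 .
\]

Fix a smooth bump function $\chi\ge0$, and let $\Phi_j(s)=\int U_j(x-s)\chi(x)\,dx$. Then $\Phi_1$ has a negative derivative and $\Phi_2$ a positive one. Pair $w_j$ with $\chi(x-s(z_1))$. At $z_1$ the result is $e^{i\theta_j(z_1)}\Phi_j(0)+O(\eta)$. At $z_2$ its modulus is at most $\Phi_j(s(z_2)-s(z_1))+O(\eta)$. Hence
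\[
\Phi_j(s(z_2)-s(z_1))\ge\Phi_j(0)-C\eta,\qquad j=1,2,
\]
which forces $|s(z_2)-s(z_1)|\le C\eta$. The pairing at $z_2$ then equals $e^{i\theta_j(z_2)}\Phi_j(0)+O(\eta)$, so the phase factors also change by $O(\eta)$. Summing over at most $1+\int_0^z(|a|+|b|)\,dz$ such intervals proves (\ref{jit}). $\square$

\subsection{The bright-W-shaped pair}

The pair (\ref{bw}) behaves differently. In a homogeneous fiber satisfying (\ref{con}) with $\nu=-1$ and $g=3$, Eq.~(\ref{nf}) reads $w_z=(a\partial_x+ib)(w''+F(w))$. We perturb its background by setting $w_1=w_2=\frac12+u+iv$, with $u,v$ real. To first order,
\[
u_z=a(u''+2u)'-bv'',\qquad v_z=av'''+b(u''+2u).
\]
Modes proportional to $e^{i\xi x+\lambda z}$ have
\begin{equation}
\lambda=ia\xi(1-\xi^2)\pm|\xi|\sqrt{2b^2-a^2-b^2\xi^2}.
\end{equation}
Cutting off such a mode on long intervals far from the core gives approximate eigenfunctions of the linearization about (\ref{bw}). These $\lambda$ therefore lie in its $L^2$ spectrum. The pair is spectrally unstable whenever $2b^2>a^2$, that is, whenever
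\begin{equation}
18(\beta_2+\delta\beta_3)^2>k^2\beta_3^2 .
\label{mi}
\end{equation}
The parameters of Fig.~1 of Ref.~\cite{TK} give $\delta=1.8075$ and $k^2\approx1.19$. The two sides of (\ref{mi}) are then about $6.8$ and $0.43$, so that soliton is unstable.

\section{Conclusion}

The kink-antikink solitons of the inhomogeneous coupled HNLS equations extend from $g=3$ to the full range $g>1$, which contains the isotropic-fiber value $g=2$. Two constraints on the fiber are necessary and sufficient for the exact waves, and they leave both dispersions and the gain arbitrary. These solitons are nonlinearly stable, uniformly in the distance and in the dispersion and gain profiles. They also survive a violation of the constraints, with an error at most proportional to its accumulated size. The bright-W-shaped pair exists in an equally wide class of fibers, but it is isolated in $g$, and in a homogeneous fiber it is unstable under condition (\ref{mi}).

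The stability proved here is orbital, and we make no claim that perturbations decay. Fibers with large $\mathcal M$, and the stability of the bright-W-shaped pair when (\ref{mi}) fails, are not covered.

\end{document}
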